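\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Least losses in microwave metamaterials with negative permittivity: Wires of any cross section.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves a lower bound on the losses of every square array of straight metallic wires with a given period and a given negative effective permittivity. The bound holds for any number of wires per cell, any cross sections and any skin depth. It is linear in the skin depth and grows exponentially with the squared ratio of wavelength to period. When the equivalent radius of the wires is much larger than the skin depth and much smaller than the period, no design improves on one round wire per cell by more than a factor 2.6. In the surface impedance limit the round wire is asymptotically optimal. For Cu at 11 GHz, no array with period below 0.33 cm has $\epsilon'=-1$ and $\epsilon''\le0.01$, while round wires reach these values at about 0.38 cm.
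\end{abstract}

Left-handed materials (LHM) [1] are usually built at microwave frequencies from split ring resonators and an array of wires, the latter supplying the negative permittivity $\epsilon=\epsilon'+i\epsilon''$ [2]. Their losses have been disputed from the start. Ponizovskaya, Nieto-Vesperinas and Garcia [3] simulated square Cu wires 0.003 cm and 0.1 cm thick. They concluded that the thickness controls the absorption, and they recommended thick wires. But thickening a wire also changes $\epsilon'$, which is normally fixed by the application.

This letter determines, up to a small numerical factor, how low $\epsilon''$ can be when $\epsilon'$, the period and the metal are given and the cross section is completely free. Strips, tubes, bundles, laminations and fractal sections are all allowed, including those with details finer than the skin depth. The argument is analytical and starts from the full wave equation.

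Let us first recall what is known. Marko\v{s} and Soukoulis [4] repeated the thin wire calculation of [3] and found much less absorption. Losses of round wires are described by the model of Maslovski et al.\ [5], and Balafendiev et al.\ [6] optimized the radius at a given plasma frequency. G\"uney et al.\ [7] found numerically that rounding the section of a ring lowers its losses slightly. These works compare particular shapes. As for general limits, the Bergman--Milton bounds [8] are quasistatic and omit the inductance that makes $\epsilon'$ negative, and sum rules [9] constrain the bandwidth. Energy conservation, used as in [10], gives $\epsilon''/|1-\epsilon|^2\ge\epsilon_m''/|1-\epsilon_m|^2$ for a metal of permittivity $\epsilon_m$. This is quadratic in the skin depth. For Cu at 11 GHz, period 0.4 cm and $\epsilon'=-1$, it says $\epsilon''\ge4\times10^{-8}$, whereas round wires give $6.4\times10^{-3}$. We shall prove that $\epsilon''>2.0\times10^{-3}$ for every cross section.

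Take the period $a$ as the unit of length, and let $\kappa=2\pi a/\lambda$, with $\lambda$ the vacuum wavelength. We assume $a\le\lambda/4$, that is $\kappa\le\pi/2$. A nonmagnetic metal fills an arbitrary subset $K$, of area $|K|>0$, of the cell $Q=[-\frac12,\frac12]^2$, and the rest is vacuum. With time factor $e^{-i\omega t}$ write
\[
\kappa^2(1-\epsilon_m)=m^2s,\qquad s=e^{-i\phi},\quad 0<\phi\le\pi/2,\qquad \delta=\sqrt2/m .
\]
For an ohmic metal $\phi=\pi/2$ and $\delta$ is the skin depth. The bulk permittivity at zero wave vector is defined, as usual [11], by driving the array with a uniform current along the wires and dividing the mean displacement by the mean field. The electric field $u$ is periodic and obeys
\begin{equation}
-\Delta u-\kappa^2u+j=f,\qquad j=sVu,\qquad V=m^2\,1_K ,
\end{equation}
with $f$ constant. Unmarked integrals of periodic functions are over $Q$. We normalize the induced current by $\int j=1$ and put $Z=Z'+iZ''=\int u$. Then
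\begin{equation}
f=1-\kappa^2Z,\qquad Z=\frac1{\kappa^2(1-\epsilon)} .
\end{equation}
Moreover $u=Z-g*j$, where
\[
g(x)=\sum_{{\bf n}\in\mathbb Z^2\setminus\{0\}}\frac{e^{2\pi i{\bf n}\cdot x}}{4\pi^2|{\bf n}|^2-\kappa^2}.
\]
Near the origin $2\pi g(x)=\ln(\rho/|x|)+o(1)$, which defines a lattice constant $\rho$ between 0.269 and 0.288 (compare [12]). Finally let
\begin{equation}
N=Z''/\sin\phi,\qquad r=\rho\,e^{-2\pi(Z'-2N)} .
\end{equation}
By (2), the loss $N$ and the equivalent radius $r$ depend on $K$ only through $\epsilon$. Our result is the following.

{\it Suppose that the negative real part dominates, $\epsilon'\le-\epsilon''$. Then, for every $K$ and every $\delta$,
\begin{equation}
N\ge0.39\,\frac{\delta}{4\pi}\,\Phi,\qquad \Phi=\frac1r-20 .
\end{equation}
If $K$ lies in a disc of radius $b\le1/4$, the inequality also holds with}
\begin{equation}
\Phi=\frac{e^{-4b^2}}r-20b-0.7\kappa^2 .
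\end{equation}

For comparison, a round ohmic wire with $\delta\ll r\ll1$ has $N\simeq\delta/4\pi r$. The proof has three steps:

(i) Replace the complex current by a positive one whose loss is no larger.

(ii) Show that this loss bounds the integrated magnitude of the magnetic force on the current.

(iii) Show that a large inductance requires a large force, whatever the geometry.

For step (i) we use a Foster expansion, of the kind familiar for composites [8]. On $K$ the current satisfies $g*j+j/(sm^2)=Z$. Write $j=j_0+j_1$, where $j_0=1_K/|K|$ and $j_1$ has zero mean on $K$. Convolution with $g$, projected on the functions of zero mean on $K$, is compact and positive. Call its eigenvalues $1/(m^2p_l)$, $l\ge1$, and let $\beta_l$ be the components of $g*j_0$ along its normalized eigenfunctions. Solving for $j_1$ gives
\begin{equation}
Z(s)=L_\infty+\sum_{l\ge0}\frac{\nu_l}{p_l+s},\qquad
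L_0-L_\infty=\sum_{l\ge1}\frac{\nu_l}{p_l},
\end{equation}
with $p_0=0$, $\nu_0=1/(m^2|K|)$ and $\nu_l=m^2p_l^2\beta_l^2$. Here $L_0=\int j_0\,g*j_0$, and $L_\infty\ge0$ is the infimum of $\int j\,g*j$ over real unit currents on $K$. In particular $N=\sum\nu_l/|p_l+s|^2$.

Now consider the same geometry with $s$ replaced by 1. In steps (i)--(iii), $u$, $j$ and $f$ refer to this real problem, while $Z'$, $Z''$ and $N$ keep their physical values. The real current minimizes $\int j\,g*j+m^{-2}\int j^2$ among unit currents on $K$. Therefore $Z(1)=L+R$, where
\[
L=\int j\,g*j,\qquad R=\int ju=\frac1{m^2}\int j^2=-\frac{dZ}{ds}\Big|_{s=1}=\sum_{l\ge0}\frac{\nu_l}{(p_l+1)^2}.
\]
For $p\ge0$ we have $|p+s|^2=(p+1)^2-2p(1-\cos\phi)\le(p+1)^2$, and so
\begin{align*}
p+\cos\phi-\frac{p\,|p+s|^2}{(p+1)^2}&=\cos\phi+\frac{2p^2(1-\cos\phi)}{(p+1)^2}\le2,\\
\frac{|p+s|^2}{p+1}-(p+\cos\phi)&=(1-\cos\phi)\frac{1-p}{1+p}\le\sin\phi .
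\end{align*}
Multiplying by $\nu_l/|p_l+s|^2$ and summing gives
\begin{equation}
R\le N,\qquad L\ge Z'-2N=\frac1{2\pi}\ln\frac\rho r,\qquad Z(1)\le Z'+Z''.
\end{equation}

The hypothesis $\epsilon'\le-\epsilon''$ implies $\kappa^2(Z'+Z'')=(1-\epsilon'+\epsilon'')/|1-\epsilon|^2<1$. Hence $f=1-\kappa^2Z(1)>0$. The form $E(v,v)=\int[|\nabla v|^2+(V-\kappa^2)v^2]$ is positive on functions of zero mean, because $\kappa<2\pi$. Since $E(u,v)=f\int v$, the field $u$ is $E$-orthogonal to those functions, and $E(u,u)=fZ(1)>0$. Thus $E$ is positive definite. For $v=\max(-u,0)$ we get $-E(v,v)=f\int v\ge0$, so $u\ge0$. Then $(-\Delta+m^2)u\ge f$, and the maximum principle gives $u>0$. Consequently
\begin{equation}
0\le j\le m^2u,\qquad \Delta u\le j,\qquad \int(\Delta u)^2\le\Big(\frac{16}{15}\Big)^2m^2R .
\end{equation}
The last inequality follows from Parseval's formula and $\kappa^2\le4\pi^2/16$.

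For step (ii) define the field $B=2\pi\nabla u$, whose modulus is proportional to that of the magnetic field, and the force $F=\int j|B|$. We claim that
\begin{equation}
F\le\frac{8\pi}3\,mR .
\end{equation}
We use a truncated version of the integration by parts that bounds $\int|\nabla u|^4/u^2$ by second derivatives [13]. No regularity of $K$ is needed, since $\Delta u$ is bounded and so $u\in W^{2,p}$ for every finite $p$.

Let $q=|\nabla u|$ and $t=q/(mu)$, and let $M$ be the set where $t>1.2$. On $M$ let $D$ be the second derivative of $u$ along $\nabla u$ minus that across it. Then $\nabla q\cdot\nabla u=q(\Delta u+D)/2$. The divergence of the periodic field $(q-1.2mu)_+\nabla u$ integrates to zero, which gives
\[
1.2\,m\int_Mq^2=\int_M(1.5q-1.2mu)\,\Delta u+\frac12\int_MqD .
\]
The factor multiplying $\Delta u$ is positive on $M$, so replacing $\Delta u$ by $j$ can only increase the right side. Also $qD/2\le mq^2/2+D^2/8m$. Furthermore $D^2\le(\Delta u)^2-4(u_{11}u_{22}-u_{12}^2)$, and the Hessian determinant of a periodic function has zero integral. Hence $\int_MD^2\le\int(\Delta u)^2$. Using (8) and $q^2\ge t^2uj$, we find
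\[
\int_M(0.7t^2-1.5t+1.2)\,uj\le\frac18\Big(\frac{16}{15}\Big)^2R<0.143R .
\]
The polynomial exceeds $1.2(t-1.2)$ for all $t$, because $2.7^2<4\times0.7\times2.64$. Therefore $\int t\,uj\le1.2R+0.12R<4R/3$. As $F=2\pi m\int t\,uj$, this proves (9).

Step (iii) rests on an inequality in the whole plane. Let $h\ge0$ be bounded and of compact support, with mass $\theta>0$, and let $U(x)=\int\ln|x-y|\,h(y)\,dy$. Then
\begin{equation}
\int h\ln|\nabla U|\ge\theta\ln\theta-\theta-\min U .
\end{equation}
This is a version for volume currents of the inequality for Green's functions used by Carleson and by Jones and Wolff [14] in the study of harmonic measure. The underlying idea, that folding a plane boundary does not enlarge its active part, goes back to Makarov's theorem and was applied heuristically to electrodes by Sapoval [15].

To prove (10) we may take $\theta=1$. Suppose first that $h$ is smooth and that the critical points of $U$ are nondegenerate. With $P=|\nabla U|$, away from those points
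\[
\nabla\cdot(\ln P\,\nabla U)=2\pi h\,(1+\ln P)-P\,\nabla\cdot(\nabla U/P).
\]
Integrate over $\{U<T\}$. Small circles around the critical points contribute nothing in the limit. As $T\to\infty$ the left side gives $-2\pi T+o(1)$, because $\ln P=-T+o(1)$ on the outer boundary and the flux is $2\pi$. By the coarea formula, the integral of $P\,\nabla\cdot(\nabla U/P)$ is the integral over levels of the total curvature of the level curves. Every regular level above $\min U$ contains at least one closed curve. Since $U$ is subharmonic, $\nabla U$ points outwards on each such curve, so each contributes $+2\pi$. Thus
\[
-2\pi T\le2\pi\Big(1+\int h\ln P\Big)-2\pi(T-\min U)+o(1),
\]
which is (10).

For general $h$, mollify it and add a small smooth radial density that is constant on a large disc with centre $x_0$. Inside that disc this adds a multiple of $x-x_0$ to $\nabla U$, and outside it there are no critical points. By Sard's theorem the critical points are nondegenerate for almost every $x_0$ near the origin. The potentials and their gradients converge locally uniformly as the approximation is removed. So (10) holds with $\ln(|\nabla U|+\eta)$ on the left for every $\eta>0$, and we let $\eta\to0$.

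To carry (10) over to the lattice we need bounds on $G=2\pi g$. Let $G_0$ be its value for $\kappa=0$. The classical expression of $G_0$ through the Weierstrass sigma function gives, on $Q$ and with $z=x_1+ix_2$,
\[
G_0=\ln\frac{\rho_0}{|x|}+H,\qquad
H=\frac\pi2|z|^2+{\rm Re}\sum_{l\ge1}\frac{S_{4l}\,z^{4l}}{4l},
\]
where $\rho_0=2\sqrt\pi/\Gamma(\frac14)^2\simeq0.26968$ and $S_{4l}=\sum_{{\bf n}\ne0}(n_1+in_2)^{-4l}$. The difference $G-G_0$ has positive Fourier coefficients for ${\bf n}\neq0$, at most $\frac{16}{15}\,2\pi\kappa^2/(2\pi|{\bf n}|)^4$. Using $\sum|{\bf n}|^{-4}<6.03$ and $\sum|{\bf n}|^{-3}<9.04$ we obtain $\rho_0\le\rho\le\rho_0e^{0.026\kappa^2}$ and
\begin{equation}
G=\ln\frac\rho{|x|}+H+H_1,\qquad H_1\le H_1(0)=0,\qquad|\nabla H_1|\le0.245\kappa^2<0.61 .
\end{equation}
For $|x|\le\frac12$ the series, with $|S_{4l}|<6.03$, gives $0\le H\le2|x|^2$ and $|\nabla H|\le5|x|$. On the whole cell
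\begin{equation}
|\nabla H|\le2,\qquad H\le2|x|^2 .
\end{equation}
Indeed, $\nabla H=x/|x|^2+\nabla G_0$ has harmonic components, so by symmetry it suffices to bound it on $x_1=\frac12$, $0\le x_2\le\frac12$. There $\partial_1G_0=0$ and
\[
-\partial_2G_0=2\pi\sum_{l\ge1}\frac{\sin2\pi lx_2}{\sinh\pi l}.
\]
Since $|\sin l\alpha|\le l|\sin\alpha|$, $1/\sinh\pi\simeq0.0866$ and $\sum_{l\ge2}l/\sinh\pi l<0.009$, this lies between 0 and $4x_2\le2x_2/|x|^2$. Hence $|\nabla H|\le1/|x|\le2$ on that side. For $|x|\ge\frac12$ it follows that $H\le\frac12+2(|x|-\frac12)\le2|x|^2$.

We can now bound the force. Assume $r<1/20$, since otherwise (4) is trivial. Put the origin at a maximum of $G*j$. Because $j\ge0$ and $\int j=1$, (7) gives
\begin{equation}
(G*j)(0)\ge\ln(\rho/r).
\end{equation}
We apply (10) to $h=wj$, with the cutoff $w(y)=(1-2|y|)_+$, and for this we estimate $U(0)$ and $\nabla U$.

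By (11)--(13), $\int j\ln(|y|/r)\le2\int j|y|^2$. Therefore
\begin{equation}
U(0)-\theta\ln r+2(1-\theta)\le\max_{0<\tau\le1/\sqrt2}\Big[2\tau^2+\min(2\tau,1)\Big(2-\ln\frac\tau r\Big)\Big]\le7.1\,r ,
\end{equation}
which also shows that $\theta>0$. To check the last inequality, let first $\tau=r\xi\le\frac12$, so that the bracket is $2r\xi(2+r\xi-\ln\xi)$. For $\xi\le10$ the function $\xi(2+\xi/20-\ln\xi)$ is concave, with maximum below 3.3 near $\xi=4.1$. For $\xi\ge10$ we have $\xi(2.5-\ln\xi)<2$. For $\tau\ge\frac12$ the bracket is convex in $\tau$, and its value at $1/\sqrt2$ is $3+\ln(\sqrt2r)$, which is below $7.1r$ when $r\le1/20$.

Next, for $|x|\le\frac12$, the difference $\nabla U(x)-w(x)B(x)$ is the integral against $j(y)$, $y\in Q$, of
\[
w(y)\frac{x-y}{|x-y|^2}-w(x)\frac{x-\tilde y}{|x-\tilde y|^2}+w(x)\,\nabla(H+H_1)(x-\tilde y),
\]
where $\tilde y$ is the lattice translate of $y$ with $x-\tilde y\in Q$. If $\tilde y=y$, the modulus is at most $2+2.61$, since $w$ has Lipschitz constant 2. Otherwise $|x-y|\ge\frac12$, which implies $w(x)+w(y)\le1$, and $w(\tilde y)=0$, which implies $w(x)\le2|x-\tilde y|$. The modulus is then at most $2w(y)+2+2.61w(x)\le4.61$. Hence $|\nabla U|\le|B|+c_0$ on the support of $h$, with $c_0=4.61$.

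Inserting this and (14) in (10) gives
\[
\ln\theta+\frac1\theta\int h\ln(|B|+c_0)\ge-1-\ln r+\Big[2\ln\theta-2+\frac{2-7.1r}\theta\Big].
\]
The bracket is least at $\theta=1-3.55r$, where it equals $2\ln(1-3.55r)\ge\ln(1-7.1r)$. Thus
\begin{equation}
\theta\exp\Big(\frac1\theta\int h\ln(|B|+c_0)\Big)\ge\frac1e\Big(\frac1r-7.1\Big).
\end{equation}
By Jensen's inequality the left side is at most $F+c_0$. Since $7.1+ec_0<20$, we get $F\ge\Phi/e$ with $\Phi$ as in (4).

If $K$ lies in a disc of radius $b\le\frac14$, take instead for $h$ the whole current of one disc. The mean of $|x-y|^2$ against $h(x)h(y)$ is at most $2b^2$. So (7), (11) and the bounds on $H$ for $|x|\le\frac12$ give
\[
\min U\le\int hU\le\ln r+4b^2,\qquad\int h\,|\nabla U-B|\le5\sqrt2\,b+0.245\kappa^2 .
\]
Then (10) and Jensen's inequality give $F\ge\Phi/e$ with $\Phi$ as in (5). In both cases, for $\Phi>0$, (7) and (9) yield
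\[
N\ge R\ge\frac{3F}{8\pi m}\ge\frac3{2\sqrt2\,e}\,\frac\delta{4\pi}\,\Phi .
\]
As $3/(2\sqrt2e)>0.39$, the proof is complete.

We next show how close the bound is to what can be built, taking $\phi=\pi/2$. For a round wire of radius $r_w\ll1$ the known thin wire formula [5,6] reads
\begin{equation}
Z\simeq\frac1{2\pi}\Big[\ln\frac\rho{r_w}+\frac{I_0(\zeta)}{\zeta I_1(\zeta)}\Big],\qquad\zeta=(1-i)\frac{r_w}\delta ,
\end{equation}
with $I_0$, $I_1$ the modified Bessel functions. For $\delta\ll r_w$ it gives $r\simeq r_w$ and $N\simeq\delta/4\pi r$. A tube with wall thickness $\pi\delta/2$ has a surface resistance smaller by the classical factor $\tanh(\pi/2)\simeq0.92$. Together with (2) and (4), this shows that in the limit $\delta\ll r\ll1$ the least loss over all cross sections is
\begin{equation}
\epsilon''_{\min}\simeq C\,\frac{\delta\,\kappa^2(1-\epsilon')^2}{4\pi\rho}\,\exp\frac{2\pi}{\kappa^2(1-\epsilon')},\qquad0.39\le C\le0.92 .
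\end{equation}
We have not determined the exact value of $C$.

The sharp constant can be found when the section has no details on the scale of $\delta$. Fix any $K$ with smooth boundary, connected or not, and let $\delta\to0$, the limiting $\epsilon$ being negative and $r<1/20$. The current becomes a surface density $\sigma\ge0$, plus the uniform density $f>0$ that cancels the source inside $K$. The surface impedance formula [16] gives
\[
N=\frac{\delta}{4\pi}\,X+o(\delta),\qquad X=2\pi\oint\sigma^2dl .
\]
Inequality (15) was derived for any bounded positive unit current obeying (13), with $B=-\nabla G*j$. Apply it after spreading $\sigma$ uniformly across a thin layer, and let the layer shrink. The potential $G*j$ converges uniformly. By the jump relation for a current sheet, $|B|$ tends to $2\pi\sigma t$, with $t$ running uniformly from 0 to 1 across the layer, and to zero in the rest of $K$. Jensen's inequality at each fixed $t$ bounds the left side of (15) by $\exp\int_0^1\ln(Xt+c_0)\,dt$. Evaluating this integral,
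\begin{equation}
(X+c_0)\Big(1+\frac X{c_0}\Big)^{c_0/X}\ge\frac1r-7.1 .
\end{equation}
Hence $X\ge1/r-O(\ln(1/r))$, uniformly in $K$. The round wire has $X\simeq1/r$. It is therefore optimal as $r\to0$ among all smooth sections, with any number of wires per cell.

Consider now the two arrays of [3], which have $a=0.5$ cm and $\epsilon_m=-2000+10^6i$, at 11 GHz ($\kappa^2=1.329$). For the 0.003 cm wires, [3] reports $\epsilon''\approx0.5$, and the Drude fit of [4] corresponds to about 0.2. Both values were retrieved from simulated slabs. For the bulk permittivity, (6) and $|p+s|^2\ge2p$ give
\[
Z''\le\nu_0+\tfrac12(L_0-L_\infty),\qquad Z'\ge L_\infty .
\]
A square of side $d$ has logarithmic capacity $0.5902d$ and geometric mean distance $0.4470d$ [17]. Here $d=0.006$, and $H+H_1$ varies by less than 0.003 over distances within the wire. So $\nu_0<0.021$, $L_0-L_\infty<0.045$ and $L_\infty>0.688$, whence $\epsilon''=Z''/(\kappa^2|Z|^2)<0.07$. The bulk loss of these wires is thus well below both reported values. For the 0.1 cm wires, $r$ exceeds $1/20$ and one must use (5). The representative values $b=0.15$, $r=1/8$ give $\Phi\simeq3.4$, so a floor linear in $\delta$ remains for all wires that fit in such a disc.

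For real Cu ($5.8\times10^7$ S/m) the skin depth at 11 GHz is 0.63 $\mu$m. Let $\epsilon'=-1$ and $a=0.4$ cm. If $\epsilon''\le2.0\times10^{-3}$, then (2) and (3) give $N<5.9\times10^{-4}$ and $1/r>144$, whereas (4) requires $N>6.0\times10^{-4}$. This proves the value announced above. Round wires of radius 27 $\mu$m give $\epsilon''\simeq6.4\times10^{-3}$ by (16). Likewise, for $a=0.33$ cm, $\epsilon''\le0.01$ would give $N<4.4\times10^{-3}$ and $1/r>785$, whereas (4) requires $N>4.5\times10^{-3}$. The contradiction grows as $a$ decreases. Round wires give $\epsilon''\simeq0.009$ at $a=0.38$ cm.

The consequence for a LHM follows in the homogeneous description used in [3], where the wires set $\epsilon$ and the rings set $\mu$. Write $\epsilon=-|\epsilon|e^{-i\alpha}$ and $\mu=-|\mu|e^{-i\beta}$, with $0\le\beta<\pi/2$. The index $n=-|\epsilon\mu|^{1/2}e^{-i(\alpha+\beta)/2}$ then obeys $|n'|/n''\le\cot(\alpha/2)$. In the two examples above, this figure of merit cannot exceed about 1000 and 200, even with lossless rings. Coupling between rings and wires lies outside that description, and twisted or loaded wires are not covered by (1).

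We conclude that, at a fixed negative permittivity and for $\delta\ll r\ll1$, no shaping or subdivision of straight wires lowers the losses of a round wire by more than a factor 2.6, while the period acts on them exponentially. For a transparent LHM one should take the largest period that the application allows, and then the round wire or tube whose radius gives the required $\epsilon'$. For Cu at 11 GHz, with $\epsilon'=-1$ and $\epsilon''\le0.01$, the smallest possible period lies between 0.33 cm and about 0.38 cm.

\bigskip
REFERENCES.

1. V. G. Veselago, Sov. Phys. Usp. 10, 509 (1968).

2. R. A. Shelby, D. R. Smith and S. Schultz, Science 292, 77 (2001).

3. E. V. Ponizovskaya, M. Nieto-Vesperinas and N. Garcia, Appl. Phys. Lett. 81, 4470 (2002).

4. P. Marko\v{s} and C. M. Soukoulis, Opt. Lett. 28, 846 (2003).

5. S. I. Maslovski, S. A. Tretyakov and P. A. Belov, Microwave Opt. Technol. Lett. 35, 47 (2002).

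6. R. Balafendiev, C. Simovski, A. J. Millar and P. Belov, Phys. Rev. B 106, 075106 (2022).

7. D. \"O. G\"uney, Th. Koschny and C. M. Soukoulis, Phys. Rev. B 80, 125129 (2009).

8. D. J. Bergman, Phys. Rev. Lett. 44, 1285 (1980); G. W. Milton, Appl. Phys. Lett. 37, 300 (1980), and The Theory of Composites (Cambridge University Press, 2002).

9. M. Gustafsson and D. Sj\"oberg, New J. Phys. 12, 043046 (2010).

10. O. D. Miller et al., Opt. Express 24, 3329 (2016).

11. M. G. Silveirinha, Phys. Rev. B 75, 115104 (2007).

12. D. Sakhno and P. A. Belov, arXiv:2505.17900 (2025).

13. P.-L. Lions and C. Villani, C. R. Acad. Sci. Paris S\'er. I 321, 1537 (1995).

14. L. Carleson, Ann. Acad. Sci. Fenn. Ser. A I Math. 10, 113 (1985); P. W. Jones and T. H. Wolff, Acta Math. 161, 131 (1988).

15. N. G. Makarov, Proc. London Math. Soc. 51, 369 (1985); B. Sapoval, Phys. Rev. Lett. 73, 3314 (1994).

16. L. D. Landau and E. M. Lifshitz, Electrodynamics of Continuous Media, 2nd ed. (Pergamon, 1984).

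17. G. P\'olya and G. Szeg\H{o}, Isoperimetric Inequalities in Mathematical Physics (Princeton University Press, 1951); J. C. Maxwell, A Treatise on Electricity and Magnetism, Vol. 2, Art. 692.

\end{document}
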